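\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mft}{\mathfrak{t}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Uniform boundedness of positive Hamiltonian GKM$_3$ spaces]
{Uniform boundedness of positive monotone Hamiltonian GKM$_3$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Euler characteristic of a compact positive monotone Hamiltonian GKM$_3$
space is bounded by an explicit function of its dimension. It follows that each dimension
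contains only finitely many complex cobordism classes of such spaces, and only finitely many
combinatorially maximal reflexive GKM$_3$ graphs. The Chern numbers, and the moment map
image of a combinatorially maximal action, are also bounded explicitly in terms of the
dimension alone. Konstantis, Sabatini and Zoller obtained these conclusions with the Euler
characteristic fixed. The main tool is a sharp Poincar\'e inequality on the GKM graph.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Koll\'ar, Miyaoka and Mori \cite{KMM} proved that the smooth Fano varieties of a given
dimension form a bounded family. Their Betti numbers and Chern numbers are therefore
bounded in terms of the dimension. The symplectic counterpart of a Fano variety is a compact
symplectic manifold $(M,\omega)$ with $c_1=[\omega]$, which is called \textbf{positive
monotone}. The examples of Fine and Panov \cite{FP} show that boundedness fails for these
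manifolds from real dimension $12$ on (see \cite[Section 5]{KSZ}). One may hope that a
Hamiltonian torus action with isolated fixed points restores it.

Konstantis, Sabatini and Zoller \cite{KSZ} studied this problem for \textbf{GKM$_3$ actions},
for which the fixed points are isolated and any three weights at a fixed point are linearly
independent. Toric manifolds, complex Grassmannians and quadrics of even complex dimension
carry such actions. They proved finiteness and boundedness theorems when both the dimension
and the Euler characteristic $\chi$ are fixed. In this paper we show that the dimension
already controls $\chi$.

\subsection{Driving questions}

The following questions are posed in \cite{KSZ}, with the same labels, for compact positive
monotone Hamiltonian $T$-spaces of dimension $2n$ with isolated fixed points. We paraphrase
them.
\begin{itemize}
\item[(A)] Do these spaces represent only finitely many complex cobordism classes?
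\item[(B)] Does the moment map image fit in a box of controlled size, after a change of
lattice basis?
\item[(C)] Can the Chern numbers be bounded explicitly?
\item[(D)] Is $\chi$ bounded in terms of $n$?
\end{itemize}
For GKM$_3$ actions, \cite[Theorems 1--3]{KSZ} answer (A)--(C) with $\chi$ as an additional
parameter, while (D) is left open. In (B) one has to assume that the action is
combinatorially maximal, since restriction to subtori produces arbitrarily large images.

Positive answers to (D) are known for toric manifolds \cite{LZ,Ca}, for GKM spaces of
dimension six \cite{GHS,CK}, and for tall complexity one spaces \cite{CSS}. They are also
known for GKM spaces with unimodal even Betti numbers and index at least $n-2$
(\cite{GHS}, \cite[Proposition 5.7]{KSZ}). More recently, Holmes \cite{Ho} used
Gromov--Witten theory to classify the Hamiltonian GKM graphs of pseudoindex at least $n$, and
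to bound $b_2$ under hypotheses on the pseudoindex or on the cone of curves. We answer
(A)--(D) for GKM$_3$ actions in every dimension, with no assumption on the index or on the
Betti numbers.

\subsection{Results}

Our arguments need slightly less than monotonicity. As in \cite{CK}, a Hamiltonian GKM space
is called \textbf{positive} if $c_1$ is positive on each invariant $2$-sphere. These spheres
are symplectic, so positive monotone spaces are positive. All manifolds are connected and all
actions are effective. The \textbf{complexity} of the action is $d=n-\dim T$. We assume
throughout that $n\geq3$, since in lower dimensions the spaces in question are toric Fano
varieties. The GKM$_3$ condition then gives $0\le d\leq n-3$.

\begin{maintheorem}[\textbf{Boundedness of the Euler characteristic}]\label{main:chi}
Let $(M,\omega,\mu)$ be a compact positive Hamiltonian GKM$_3$ space of dimension $2n$ and
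complexity $d$. Then
\[
\chi(M)\leq n^{\,n^{\,5\cdot4^{d}}}.
\]
In particular, all Betti numbers of $M$ are bounded in terms of $n$.
\end{maintheorem}

The notion of maximal extension that appears in the next two statements is recalled in
Section \ref{sec:max}.

\begin{maintheorem}[\textbf{Finiteness}]\label{main:finite}
Fix $n$, and consider all compact positive Hamiltonian GKM$_3$ spaces of dimension $2n$.
\begin{itemize}
\item[(i)] They represent finitely many complex cobordism classes.
\item[(ii)] Their GKM graphs have finitely many maximal extensions up to isomorphism.
\item[(iii)] The combinatorially maximal ones represent finitely many equivariant complex
cobordism classes, up to isomorphisms of the acting torus.
\end{itemize}
\end{maintheorem}

The GKM graph of a positive monotone space is called \emph{reflexive}. Part (ii) thus says in
particular that there are finitely many combinatorially maximal reflexive GKM$_3$ graphs of
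each valency. This extends the finiteness of smooth reflexive polytopes in each dimension.

Let $d_\mu=\max_{p,q\in M}\|\mu(p)-\mu(q)\|_\infty$, computed in a basis of the weight
lattice, and set
\[
B(n):=n^{\,n^{\,4^{\,n-1}}}.
\]

\begin{maintheorem}[\textbf{Bounds on the Chern numbers and on the moment map}]\label{main:bounds}
Let $(M,\omega,\mu)$ be a compact positive Hamiltonian GKM$_3$ space of dimension $2n$,
complexity $d$ and Euler characteristic $\chi$.
\begin{itemize}
\item[(i)] Every Chern number, and in particular $c_1^n[M]$, satisfies
\[
|c_{i_1}\cdots c_{i_l}[M]|\leq\chi^{18n^3(d+1)}\leq B(n).
\]
\item[(ii)] If $c_1=[\omega]$ and the action is combinatorially maximal, then in a suitable
basis of the weight lattice
\[
d_\mu\leq\chi^{17n^2(d+1)}\leq B(n).
\]
\end{itemize}
\end{maintheorem}

The corresponding bounds in \cite[Theorems 2 and 3]{KSZ} have $\chi$ in the exponent. They
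can be smaller than ours when $\chi$ is small, but combining them with Theorem
\ref{main:chi} would cost one more exponential. We do not expect $B(n)$ to be close to
optimal.

The proofs start from a spectral estimate. Give each edge $e$ of the GKM graph the
conductance $1/m(e)$, where $m(e)$ is the value of $c_1$ on the corresponding sphere. We show
that the first nonzero eigenvalue of the resulting Laplacian is exactly $1$ (Theorem
\ref{thm:poincare}).

Suppose now that the weights of some circle at its minimum are positive integers with sum
$A$. The spectral estimate forces a large part of the graph to lie within height $2A$ of the
minimum, and this gives $\chi\le n^{2A}$. However, $T$ need not contain a circle with $A$
small. We therefore prescribe small positive integers at one vertex, whether or not they come
from $T$, and transport them along the graph. If no inconsistency appears below height $2A$,
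the counting argument still works. Otherwise the first inconsistency gives a linear relation
of controlled size among the actual weights. We impose this relation and start again. There
are at most $d$ independent relations, so the process stops.

Several ingredients come from earlier work. The estimate of line Chern numbers by magnitudes,
and the use of maximal extensions to bound Chern numbers, are from \cite{KSZ}. Maximal
extensions are due to Kuroki \cite{Ku}, and transport of weights and coverings of GKM graphs
were used for the extension problem by Goertsches and Solomadin \cite{GS}. For smooth
reflexive polytopes, Theorem \ref{thm:poincare} can be deduced from Izmestiev's theorem on
Colin de Verdi\`ere matrices \cite{Iz}. Our proof needs no ambient polytope. It is a Bochner
argument, in the spirit of the proof of the Alexandrov--Fenchel inequality by Shenfeld and
van Handel \cite{SvH}.

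\section{Preliminaries}

From now on $(M,\omega,\mu)$ is a compact positive Hamiltonian GKM$_3$ space of dimension
$2n\geq6$ and complexity $d$, and $\chi=\chi(M)$.

\subsection{The GKM graph and its two-dimensional faces}

We follow the conventions of \cite[Section 2]{KSZ}, where the standard facts below can be
found. The GKM graph $\Gamma=(V,E)$ is connected, simple and $n$-valent, with $V=M^T$. Hence
$|V|=\chi\geq n+1$. Edges are directed: $e$ goes from $i(e)$ to $t(e)$, its reverse is
$\bar e$, and $E_p$ is the set of edges starting at $p$. The edge $e$ corresponds to an
invariant sphere $S^2_e$, whose weight at $i(e)$ is $\alpha(e)\in\mft^*$.

There is a unique connection, that is, a family of bijections
$\nabla_e\colon E_{i(e)}\to E_{t(e)}$ with $\nabla_ee=\bar e$ and
$\nabla_{\bar e}=\nabla_e^{-1}$, such that
\begin{equation}\label{eq:compat}
\alpha(\nabla_ef)=\alpha(f)-c_e(f)\,\alpha(e)
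\end{equation}
for some integers $c_e(f)$. These are the \emph{line Chern numbers}. They satisfy $c_e(e)=2$
and $c_{\bar e}(\nabla_ef)=c_e(f)$. The \emph{magnitude} of $e$ is
\[
m(e):=\sum_{f\in E_{i(e)}}c_e(f)=c_1[S^2_e],
\]
and positivity means that $m(e)\geq1$ for all $e$. Put $\psi(p):=-\sum_{e\in E_p}\alpha(e)$.
Summing \eqref{eq:compat} over $f$ gives
\begin{equation}\label{eq:psi}
\psi(t(e))-\psi(i(e))=m(e)\,\alpha(e).
\end{equation}
If $c_1=[\omega]$, then $\psi$ agrees with $\mu|_V$ up to a constant.

By the GKM$_3$ condition, two distinct edges $e,f\in E_p$ span a unique invariant
four-dimensional symplectic toric submanifold. Its GKM graph is a cycle $S\subset\Gamma$,
preserved by the connection along its own edges. We call $S$ the \textbf{$2$-face} spanned by
$e$ and $f$, and denote the submanifold by $X_S$. The self-intersection of $S^2_e$ in $X_S$
is $c_e(f)$. We use three properties of $2$-faces.
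\begin{itemize}
\item[(F1)] \emph{The map $\psi$ identifies $S$ with the boundary of a convex polygon, the
vertices of $S$ being its corners.} Indeed, this holds for $\mu$. By \eqref{eq:psi} and
positivity, the closed polygonal curve $\psi(S)$ has the same oriented edge directions as
$\mu(S)$, in the same order.
\item[(F2)] \emph{If $Z\in H_2(X_S;\RR)$ and $c_1(M)[Z]=0$, then $Z\cdot Z\leq0$.} Indeed,
$X_S$ is a smooth projective toric surface, and $c_1(M)|_{X_S}$ is ample because it is
positive on all invariant curves. So this is the Hodge index theorem.
\item[(F3)] \emph{If $S$ has $k$ edges, the self-intersections of the $k$ spheres in $X_S$
add up to $12-3k$.} This is Noether's formula for toric surfaces \cite[Section 2.5]{Fu}.
\end{itemize}

The first inequality of the next lemma is contained in the proof of \cite[Theorem 3.3]{KSZ}.
The second is a variant of the bound on magnitudes in \cite{GHS}.

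\begin{lem}\label{lem:cm}
For all $p\in V$ and $e,f\in E_p$ we have $|c_e(f)|\leq n\,m(e)$ and $m(e)\leq n^2\chi$.
\end{lem}

\begin{proof}
The first claim is clear for $f=e$. Let $f\neq e$ and $f'=\nabla_ef$. By (F1), the vector
\[
\psi(t(f'))-\psi(p)=\bigl(m(e)-m(f')c_e(f)\bigr)\alpha(e)+m(f')\alpha(f)
\]
lies in the cone spanned by $\alpha(e)$ and $\alpha(f)$. Hence $c_e(f)\leq m(e)$. Applying
this to the other $n-2$ edges at $p$ gives
$c_e(f)\geq m(e)-2-(n-2)m(e)\geq-n\,m(e)$.

There are $n\chi/2$ undirected edges and at most $\binom n2\chi/3$ $2$-faces. By (F3), the
sum of $m(e)-2$ over the undirected edges is at most three times the number of $2$-faces.
So the sum of the magnitudes is at most $n\chi+\binom n2\chi\leq n^2\chi$.
\end{proof}

\subsection{Maximal extensions}\label{sec:max}

Let $\Lambda$ be the lattice of all functions $\beta\colon E\to\ZZ$ with
\[
\beta(\nabla_ef)=\beta(f)-c_e(f)\beta(e)\qquad\text{for all }p\in V\text{ and }e,f\in E_p.
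\]
A basis of $\Lambda$ defines an axial function $\tilde\alpha\colon E\to\ZZ^k$, where
$k=\operatorname{rk}\Lambda\leq n$, and $\alpha$ is the composition of $\tilde\alpha$ with a
linear map. The abstract GKM graph $(\Gamma,\tilde\alpha)$ is the \textbf{maximal extension}.
The action is \textbf{combinatorially maximal} if the components of $\alpha$, in a basis of
the weight lattice, form a basis of $\Lambda$. See \cite{Ku} and \cite[Section 4.1]{KSZ}.

\subsection{Short positive vectors}

Choose $\xi_0\in\mft$ on which no weight vanishes, and let $o\in V$ be the minimum of
$\langle\mu,\xi_0\rangle$. Then $\alpha(e)(\xi_0)>0$ for all $e\in E_o$. We identify
$\RR^{E_o}$ with $\RR^n$, and regard $\mft$ as a subspace of $\RR^n$ through
$\xi\mapsto(\alpha(e)(\xi))_{e\in E_o}$. It has codimension $d$ and contains a vector with
positive coordinates. A \textbf{relation} is a linear form on $\RR^n$ with integer
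coefficients that vanishes on $\mft$.

\begin{lem}\label{lem:short}
Let $\rho_1,\dots,\rho_k$ be linearly independent relations with common kernel $W$. Let $D$
be the Euclidean norm of $\rho_1\wedge\dots\wedge\rho_k$, with $D=1$ if $k=0$. Then $W$ has a
basis of integer vectors with entries in $[0,D]$. It also contains an integer vector whose
coordinates are positive and have sum at most $n^2D$.
\end{lem}

\begin{proof}
The cone $W\cap\RR^n_{\geq0}$ has interior points in $W$, so its extreme rays span $W$. The
support of an extreme ray is a minimal dependent set of columns of the matrix with rows
$\rho_j$. By Cramer's rule, the ray contains a nonzero vector whose nonzero entries are, up
to sign, $k\times k$ minors of this matrix. These minors are integers of absolute value at
most $D$, which proves the first claim. For the second, take the sum of the basis vectors.
All its coordinates are positive, because $W$ lies in no coordinate hyperplane.
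\end{proof}

\section{A Poincar\'e inequality on the GKM graph}

For functions on $V$ let $\langle u,u'\rangle=\sum_pu(p)u'(p)$, and define
\begin{equation}\label{eq:L}
(Lu)(p):=\sum_{e\in E_p}\frac{u(p)-u(t(e))}{m(e)}.
\end{equation}
The operator $L$ is symmetric and positive semidefinite, and its kernel consists of the
constants. By \eqref{eq:psi} we have $L\psi=\psi$, so $1$ is an eigenvalue.

\begin{thm}\label{thm:poincare}
The smallest nonzero eigenvalue of $L$ is $1$. Thus every $u\colon V\to\RR$ satisfies
\begin{equation}\label{eq:poincare}
\langle u,Lu\rangle\geq\langle u,u\rangle-\frac1\chi\Bigl(\sum_{p\in V}u(p)\Bigr)^2.
\end{equation}
\end{thm}

\begin{proof}
Put $x(e)=\bigl(u(t(e))-u(i(e))\bigr)/m(e)$, so that $x(\bar e)=-x(e)$. Then
\[
\langle u,Lu\rangle=\frac12\sum_{e\in E}m(e)x(e)^2,\qquad
\langle Lu,Lu\rangle=\sum_{e\in E}x(e)^2+2\sum_{p\in V}\sum_{\{e,f\}\subset E_p}x(e)x(f),
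\]
where the last sum is over unordered pairs of distinct edges.

Let $S$ be a $2$-face with edges $e_1,\dots,e_k$, directed cyclically, and let $c_j$ be the
self-intersection of $S^2_{e_j}$ in $X_S$. Set $Z_S=\sum_jx(e_j)[S^2_{e_j}]\in H_2(X_S;\RR)$.
Consecutive spheres meet once and the others are disjoint. Hence, with indices modulo $k$,
\[
Z_S\cdot Z_S=\sum_jc_j\,x(e_j)^2-2\sum_jx(\bar e_j)\,x(e_{j+1}).
\]
Each pair $\{e,f\}\subset E_p$ is a corner of exactly one $2$-face. Moreover, $m(e)-2$ is the
sum of the self-intersections of $S^2_e$ over the $2$-faces containing $e$. Summing over $S$
therefore gives
\[
\langle Lu,Lu\rangle-\langle u,Lu\rangle=-\sum_SZ_S\cdot Z_S.
\]
Now $c_1(M)[Z_S]=\sum_j\bigl(u(t(e_j))-u(i(e_j))\bigr)=0$, so the right hand side is
nonnegative by (F2). It follows that each eigenvalue $\lambda\geq0$ of $L$ satisfies
$\lambda^2\geq\lambda$.
\end{proof}

Holmes \cite{Ho} showed that the edges of magnitude at most $n+1$ connect the graph of any
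Hamiltonian GKM space. In our setting, a larger threshold gives short connecting paths.

\begin{cor}\label{cor:diameter}
Any two vertices of $\Gamma$ are joined by a path with at most $8n\log_2\chi$ edges, each of
magnitude at most $4n$.
\end{cor}

\begin{proof}
Call an edge short if $m(e)\leq4n$. Let $Y\subset V$ with $|Y|\leq\chi/2$. Applying
\eqref{eq:poincare} to the indicator function of $Y$, we see that the sum of $1/m(e)$ over
the edges leaving $Y$ is at least $|Y|/2$. The edges that are not short contribute at most
$|Y|/4$. So at least $|Y|/4$ short edges leave $Y$, and they reach at least $|Y|/(4n)$ new
vertices. Since $(1+\frac1{4n})^{4n}\geq2$, every ball of radius $4n\lfloor\log_2\chi\rfloor$
in the graph of short edges has more than $\chi/2$ vertices. Any two such balls meet.
\end{proof}

\section{A bound on the Euler characteristic}

\subsection{Transport of weights}\label{sec:transport}

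Let $W\subset\RR^n$ be a subspace containing $\mft$. We equip $W^*$ with the norm
\[
\|x\|:=\max\{x(\eta):\eta\in W,\ \|\eta\|_\infty\leq1\}.
\]
Consider pairs $(p,a)$, where $p\in V$ and $a\colon E_p\to W^*$ is any map. For $e\in E_p$,
join $(p,a)$ to the pair $(t(e),a')$ given by
\begin{equation}\label{eq:transport}
a'(\nabla_ef)=a(f)-c_e(f)\,a(e).
\end{equation}
The same rule for $\bar e$ leads from $(t(e),a')$ back to $(p,a)$, so we obtain a graph. Let
$\tilde o$ be the pair consisting of $o$ and the $n$ coordinate functions restricted to $W$.
Let $\Gamma_W$ be the connected component of $\tilde o$.

The projection $\pi\colon\Gamma_W\to\Gamma$ is a covering, possibly infinite. We lift the
magnitudes and the connection to $\Gamma_W$, and write $E_v$ for the set of edges starting at
a vertex $v$ of $\Gamma_W$. Each edge $e$ of $\Gamma_W$ has a \emph{label} $a(e)\in W^*$. By
\eqref{eq:transport} and \eqref{eq:compat}, this label is the restriction of a linear form
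with integer coefficients, and its restriction to $\mft$ is $\alpha(\pi(e))$. Distinct
vertices over the same point of $V$ differ in some label. Put
\[
\nu(v):=\max_{e\in E_v}\|a(e)\|.
\]
Taking the difference of two such labels, we obtain the following.
\begin{itemize}
\item[(R)] \emph{If $w\neq w'$ and $\pi(w)=\pi(w')$, then there is a relation $\rho$ with
$0<\|\rho|_W\|\leq\nu(w)+\nu(w')$.}
\end{itemize}

Define $\Psi(v):=\sum_{e\in E_{\tilde o}}a(e)-\sum_{e\in E_v}a(e)\in W^*$, and write
$\ell_\eta(v):=\Psi(v)(\eta)$ for $\eta\in W$. As in \eqref{eq:psi},
\begin{equation}\label{eq:Psi}
\Psi(\tilde o)=0,\qquad\Psi(t(e))-\Psi(i(e))=m(e)\,a(e).
\end{equation}
By \eqref{eq:transport}, \eqref{eq:Psi} and Lemma \ref{lem:cm}, adjacent vertices $v,v'$
satisfy
\begin{equation}\label{eq:nu}
\nu(v')\leq\nu(v)+n\,\|\Psi(v')-\Psi(v)\|.
\end{equation}

Let $e,f\in E_v$ be distinct, and let $S$ be the $2$-face spanned by $\pi(e)$ and $\pi(f)$.
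To \emph{walk around $S$ from $v$} means to lift to $\Gamma_W$, starting at $v$, a path that
runs around the cycle $S$. Such a walk need not close up after one turn. Nevertheless:
\begin{itemize}
\item[(P)] \emph{Along the walks around $S$ from $v$, in either direction, $\Psi$ is the
composition of $\psi\circ\pi$ with a single affine map defined on the plane of the convex
polygon $\psi(S)$.}
\end{itemize}
To see this, let $\lambda$ be the linear map sending $\alpha(\pi(e))$ to $a(e)$ and
$\alpha(\pi(f))$ to $a(f)$. Comparing \eqref{eq:compat} with \eqref{eq:transport} shows
inductively that, at every vertex of the walk, both edges $g$ lying over $S$ satisfy
$a(g)=\lambda(\alpha(\pi(g)))$. Then (P) follows from \eqref{eq:psi} and \eqref{eq:Psi}.

\subsection{Convexity of sublevel sets}

In this subsection and the next, fix $\xi\in W\cap\ZZ^n$ with positive coordinates, and put
\[
h:=\ell_\xi,\qquad A:=\xi_1+\dots+\xi_n.
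\]
The function $h$ takes integer values. An edge $e$ of $\Gamma_W$ is \emph{ascending} if
$a(e)(\xi)>0$. In that case $h$ increases along $e$ by at least $m(e)\geq1$.

\begin{defn}
For an integer $s\geq0$, let $U_s$ be the set of vertices $v$ of $\Gamma_W$ with $h(v)\leq s$
that can be reached from $\tilde o$ by a path of ascending edges. We say that $U_s$ is
\textbf{saturated} if every vertex $w$ adjacent to $U_s$ with $h(w)\leq s$ belongs to $U_s$.
\end{defn}

The set $U_0=\{\tilde o\}$ is saturated. Ascending paths in $U_s$ have at most $s$ edges, so
\begin{equation}\label{eq:count}
|U_s|\leq1+n+\dots+n^s\leq\tfrac12n^{s+1}.
\end{equation}

The next proposition is a local-to-global convexity statement, akin to van Heijenoort's
theorem \cite{vH}. The first step of its proof uses the parametric pivot rule of linear
programming.

\begin{prop}\label{prop:convex}
Suppose that $U_s$ is saturated. Then $\ell_\eta\geq0$ on $U_s$ for every
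$\eta\in W\cap\RR^n_{\geq0}$. Consequently $\|\Psi(v)\|\leq h(v)$ for all $v\in U_s$.
\end{prop}

\begin{proof}
The last assertion follows by applying the first to $\xi\pm\eta$, for $\eta\in W$ with
$\|\eta\|_\infty\leq1$.

Finitely many vertices $v\neq\tilde o$ lie in $U_s$ or are adjacent to it. They all have
$h(v)>0$, and hence $\Psi(v)\neq0$. By continuity we may therefore assume that $\eta$ has
positive coordinates and that $y:=\ell_\eta$ vanishes at none of these vertices.

\smallskip
\emph{Step 1: for every $\tau\geq0$ and every $v\in U_s\setminus\{\tilde o\}$, the function
$h+\tau y$ decreases strictly along some edge in $E_v$.}

Suppose not. Among all counterexamples $(v,\tau)$, choose one with $h(v)$ minimal, and then
with $\tau$ minimal for this $v$. All labels at $v$ are nonnegative on $\zeta=\xi+\tau\eta$.
Since $v$ is the endpoint of an ascending edge, $\tau>0$. By minimality of $\tau$, there is
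an edge $e\in E_v$ with $a(e)(\zeta)=0$ and $a(e)(\xi)<0$. Its endpoint $w$ has $h(w)<h(v)$,
so $w\in U_s$. By \eqref{eq:transport}, the labels at $w$ take the same values on $\zeta$ as
the labels at $v$. These values are nonnegative and one of them is zero. Since $\zeta$ has
positive coordinates, $w\neq\tilde o$. Thus $(w,\tau)$ is a counterexample with smaller $h$,
a contradiction.

\smallskip
\emph{Step 2: $y\geq0$ on $U_s$.}

Map $\Gamma_W$ to the plane by $(h,y)$, with straight edges. Call an edge $e$ \emph{crossing}
if $i(e)\in U_s$ and $y(i(e))>0>y(t(e))$. Such an edge meets the axis $y=0$ in a point
$(z(e),0)$. The function $y$ increases along every edge leaving $\tilde o$. Following an
ascending path from $\tilde o$, we deduce that
\begin{equation}\label{eq:cross}
\text{if $w\in U_s$ and $y(w)<0$, then some crossing edge $e$ has $z(e)<h(w)$.}
\end{equation}

Suppose that $y$ takes a negative value on $U_s$. Choose a crossing edge $e$ with $z:=z(e)$
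minimal, and let $v=i(e)$. By \eqref{eq:cross}, $z<s$. The edge $e$ is ascending. Otherwise
$h(t(e))\leq z$, so that $t(e)\in U_s$, and \eqref{eq:cross} contradicts the minimality of
$z$. Hence there is $\tau>0$ such that $h+\tau y$ is constant along $e$, with value $z$. By
Step 1, $h+\tau y$ decreases strictly along some $f\in E_v$.

The images of $e$ and $f$ in the plane are not parallel. By (P), the $2$-face spanned by
their projections is mapped onto the boundary of a convex polygon $\Pi$. This polygon lies in
the half-plane $h+\tau y\leq z$ and meets its boundary exactly in the image of $e$.

Walk around the $2$-face from $v$, beginning with $f$, and stop at the first vertex $w$ with
$y(w)\leq0$. This happens at the latest over $\pi(t(e))$, so the walk does not use the side
corresponding to $e$. The vertices before $w$ have $y>0$, hence $h<z<s$. By saturation they
all belong to $U_s$. We cannot have $w=\tilde o$: both sides of $\Pi$ at that corner would
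increase $y$, forcing $y\geq0$ on $\Pi$, whereas $y(t(e))<0$. By the choice of $\eta$, it
follows that $y(w)<0$.

The last edge $e'$ of the walk is therefore crossing. The point $(z(e'),0)$ is interior to a
side of $\Pi$ other than the image of $e$. So $z(e')<z$, a contradiction.
\end{proof}

\subsection{Few vertices or a short relation}

\begin{prop}\label{prop:count}
If $U_{2A-1}$ is saturated, then $\chi\leq n^{2A}$.
\end{prop}

\begin{proof}
Let $U=U_{2A-1}$. Define $\tilde g=2A-h$ on $U$ and $\tilde g=0$ on all other vertices of
$\Gamma_W$. Then $0\leq\tilde g\leq2A$. By saturation, $\tilde g(w)\geq2A-h(w)$ for every
vertex $w$ adjacent to $U$. Define $L$ on $\Gamma_W$ by the formula \eqref{eq:L}. For
$v\in U$ we obtain
\[
(L\tilde g)(v)\leq\sum_{e\in E_v}\frac{h(t(e))-h(v)}{m(e)}
=\sum_{e\in E_v}a(e)(\xi)=A-h(v)=\tilde g(v)-A.
\]
For $v\notin U$ we have $(L\tilde g)(v)\leq0=\tilde g(v)$.

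Let $g(p)=\sum_{\pi(v)=p}\tilde g(v)$ for $p\in V$. Since $\pi$ is a covering, summation over
its fibres commutes with $L$. Hence $Lg\leq g-A$ at every vertex where $g>0$. With
$\sigma=\sum_pg(p)>0$, Theorem \ref{thm:poincare} gives
\[
\langle g,g\rangle-\frac{\sigma^2}{\chi}\leq\langle g,Lg\rangle\leq\langle g,g\rangle-A\sigma.
\]
Thus $A\chi\leq\sigma\leq2A|U|$, and we conclude by \eqref{eq:count}.
\end{proof}

\begin{prop}\label{prop:relation}
Let $s\geq1$. If $U_{s-1}$ is saturated and $U_s$ is not, then there is a relation $\rho$
with $0<\|\rho|_W\|\leq12n^2s^3$.
\end{prop}

\begin{proof}
We first note that
\begin{equation}\label{eq:step}
\text{every vertex $u$ adjacent to $U_{s-1}$ with $h(u)\leq s$ belongs to $U_s$.}
\end{equation}
If $h(u)\leq s-1$, this holds by saturation. If $h(u)=s$, the edge from $U_{s-1}$ to $u$ is
ascending.

By assumption there are $v\in U_s$ and $f\in E_v$ such that $w:=t(f)\notin U_s$ and
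$h(w)\leq s$. By \eqref{eq:step}, $h(v)=s$. Let $e\in E_v$ be the reverse of the last edge of
an ascending path from $\tilde o$ to $v$. Then $t(e)\in U_{s-1}$, so $e\neq f$.

Consider the $2$-face spanned by $\pi(e)$ and $\pi(f)$. By (P), $h$ defines an affine
function on its polygon. From the corner $\pi(v)$, this function decreases strictly along
$\pi(e)$ and weakly along $\pi(f)$. By convexity it is less than $s$ at every corner except
$\pi(v)$ and possibly $\pi(w)$. Walk around the $2$-face from $v$, beginning with $e$, up to
the first vertex $w'$ over $\pi(w)$. The intermediate vertices belong to $U_{s-1}$ by
saturation. By (P) we have $\Psi(w')=\Psi(w)$, so $h(w')\leq s$, and \eqref{eq:step} gives
$w'\in U_s$. In particular $w'\neq w$. In view of (R), it remains to estimate $\nu(w)$ and
$\nu(w')$.

A vertex $u\in U_{s-1}$ is joined to $\tilde o$ by a path in $U_{s-1}$ with at most $s-1$
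edges. By Proposition \ref{prop:convex}, $\|\Psi\|\leq s-1$ along this path. Since
$\nu(\tilde o)\leq1$, the inequality \eqref{eq:nu} gives
\[
\nu(u)\leq1+2n(s-1)^2\leq2ns^2\qquad(u\in U_{s-1}).
\]
A vertex of $U_s\setminus U_{s-1}$ is the endpoint of an ascending edge $g$ starting in
$U_{s-1}$. Such an edge has $m(g)\leq s$, and hence $\|m(g)a(g)\|\leq2ns^3$. By
\eqref{eq:Psi} and \eqref{eq:nu},
\[
\|\Psi(u)\|\leq3ns^3,\qquad\nu(u)\leq3n^2s^3\qquad(u\in U_s).
\]
These bounds apply to $v$ and $w'$. Finally, apply \eqref{eq:nu} to the edge $f$, using
$\Psi(w)=\Psi(w')$:
\[
\nu(w)\leq\nu(v)+n\bigl(\|\Psi(v)\|+\|\Psi(w')\|\bigr)\leq9n^2s^3.
\]
Thus $\nu(w)+\nu(w')\leq12n^2s^3$.
\end{proof}

\subsection{Proof of Theorem \ref{main:chi}}

We construct linearly independent relations $\rho_1,\rho_2,\dots$ such that the Euclidean
norm $D_k$ of $\rho_1\wedge\dots\wedge\rho_k$ satisfies
\begin{equation}\label{eq:Dk}
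n^5D_k\leq n^{5\cdot4^k}.
\end{equation}
This holds for $k=0$, where $D_0=1$. Suppose that $\rho_1,\dots,\rho_k$ have been found, and
let $W$ be their common kernel. Since $W\supset\mft$, we have $k\leq d$. By Lemma
\ref{lem:short} there is $\xi\in W\cap\ZZ^n$ with positive coordinates whose sum $A$ is at
most $n^2D_k$.

If $U_{2A-1}$ is saturated, we stop. In this case
$2A\leq n^5D_k\leq n^{5\cdot4^d}$, and Proposition \ref{prop:count} proves the theorem.

Otherwise there is $s$ with $1\leq s<2A$ such that $U_{s-1}$ is saturated and $U_s$ is not.
Proposition \ref{prop:relation} provides a relation $\rho_{k+1}$ with
\[
0<\|\rho_{k+1}|_W\|\leq96\,n^8D_k^3\leq n^{13}D_k^3.
\]
In particular $\rho_{k+1}$ is independent of $\rho_1,\dots,\rho_k$. By the Hahn--Banach
theorem, $\rho_{k+1}|_W$ extends to a real linear form $\rho'$ on $\RR^n$ with
$\|\rho'\|_2\leq\|\rho'\|_1\leq n^{13}D_k^3$. The difference $\rho_{k+1}-\rho'$ lies in the
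real span of $\rho_1,\dots,\rho_k$, so
\[
D_{k+1}=\|\rho_1\wedge\dots\wedge\rho_k\wedge\rho'\|_2\leq n^{13}D_k^4.
\]
Hence $n^5D_{k+1}\leq(n^5D_k)^4$, which gives \eqref{eq:Dk} for $k+1$. There are at most $d$
independent relations, so the construction must stop.

Finally, the odd Betti numbers of $M$ vanish, so $\chi$ is the sum of all Betti numbers.
\qed

\begin{rem}
The theorem does not hold for arbitrary abstract GKM$_3$ graphs with positive magnitudes. A
finite connected covering of such a graph is again one, and it can have arbitrarily many
vertices. The Hamiltonian hypothesis rules this out through the properties of the $2$-faces.
\end{rem}

\section{Bounds on the moment map image and on the Chern numbers}

Put $K:=\chi^{17n^2(d+1)}$.

\subsection{Bounds on the maximal extension}

\begin{prop}\label{prop:box}
There is a choice of maximal extension $\tilde\alpha\colon E\to\ZZ^k$ such that
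$\|\tilde\alpha(e)\|_\infty\leq K/(2n)$ for all $e\in E$.
\end{prop}

\begin{proof}
We use the covering $\Gamma_{\RR^n}$ of Section \ref{sec:transport}. The norm on labels is
then the $\ell^1$-norm. For each $p\in V$ choose a path from $o$ to $p$ as in Corollary
\ref{cor:diameter}, taking the trivial path for $p=o$. Lift it starting at $\tilde o$, and
let $(p,a_p)$ be the endpoint. By \eqref{eq:transport} and Lemma \ref{lem:cm}, each step
multiplies $\nu$ by at most $1+4n^2\leq4^n$. Therefore
\[
\|a_p(e)\|_1\leq(4^n)^{8n\log_2\chi}=\chi^{16n^2}=:Q\qquad(e\in E_p).
\]
An element $\beta\in\Lambda$ is recovered from $\xi=\beta|_{E_o}\in\ZZ^n$ by the formula
$\beta(e)=a_{i(e)}(e)(\xi)$. Conversely, this formula defines an element of $\Lambda$ exactly
when $\xi\in\ZZ^n$ lies in the common kernel $W$ of the relations
\[
a_{t(e)}(\nabla_ef)-a_{i(e)}(f)+c_e(f)\,a_{i(e)}(e),\qquad e\in E,\ f\in E_{i(e)}.
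\]
So $\Lambda\cong W\cap\ZZ^n$. By Lemma \ref{lem:cm} and $\chi\geq n+1$, each of these
relations has $\ell^1$-norm at most $(2+n^3\chi)Q\leq\chi^4Q\leq\chi^{17n^2}$.

The space $W$ is cut out by at most $d$ independent relations from this list. By Hadamard's
inequality and Lemma \ref{lem:short}, it has a basis $u_1,\dots,u_k$ of integer vectors with
entries in $[0,D]$, where $D=\chi^{17n^2d}$. For each $j$, choose a lattice point of
$\sum_{i\leq j}[0,1]u_i$ whose $u_j$-coefficient is positive and as small as possible. These
points form a basis of $W\cap\ZZ^n$, and their entries are at most $nD$. The corresponding
basis of $\Lambda$ takes values of absolute value at most $nDQ$. Since
$2n^2\leq\chi^{n^2}$, we have $nDQ\leq K/(2n)$.
\end{proof}

\subsection{Proof of Theorem \ref{main:bounds}}

Let $\tilde\alpha$ be as in Proposition \ref{prop:box}, and let $i_1+\dots+i_l=n$. Write
$\sigma_i(p)$ for the $i$-th elementary symmetric polynomial in the linear forms
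$\tilde\alpha(e)$, $e\in E_p$. The rational function
\begin{equation}\label{eq:ABBV}
\sum_{p\in V}\frac{\sigma_{i_1}(p)\cdots\sigma_{i_l}(p)}{\prod_{e\in E_p}\tilde\alpha(e)}
\end{equation}
on $\RR^k$ is constant, by the integration theorem for abstract GKM graphs
\cite[Theorem 2.2]{GZ}. Restricting to $\mft$ and using the localization formula shows that
its value is $c_{i_1}\cdots c_{i_l}[M]$ (see \cite[Lemmas 5.1 and 5.2]{KSZ}).

The product of the forms $\tilde\alpha(e)$ over all $e\in E$ is a nonzero polynomial of degree
$n\chi$. It is therefore nonzero at some $X\in\{0,1,\dots,n\chi\}^k$. For every edge $e$,
\[
1\leq|\tilde\alpha(e)(X)|\leq k\cdot n\chi\cdot\frac K{2n}\leq n\chi K.
\]
We evaluate \eqref{eq:ABBV} at $X$ and use $\binom ni\leq n^i$. This gives
\[
|c_{i_1}\cdots c_{i_l}[M]|\leq\chi\,(n^2\chi K)^n\leq\chi^{1+3n}K^n\leq\chi^{18n^3(d+1)}.
\]

In the situation of (ii), we can choose the basis of the weight lattice so that
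$\alpha=\tilde\alpha$. Then $\|\psi(p)\|_\infty\leq K/2$ for all $p\in V$. By the convexity
theorem, $\mu(M)$ is a translate of the convex hull of $\psi(V)$. Hence $d_\mu\leq K$.

Finally, $18n^3(d+1)\leq n^7$ and $5\cdot4^d+7\leq4^{d+2}\leq4^{n-1}$. Theorem \ref{main:chi}
then shows that both bounds are at most $B(n)$. \qed

\subsection{Proof of Theorem \ref{main:finite}}

The Chern numbers determine the complex cobordism class \cite{Mi}, so (i) follows from
Theorem \ref{main:bounds}.

By Theorem \ref{main:chi}, only finitely many graphs $\Gamma$ occur. By Proposition
\ref{prop:box}, each maximal extension is isomorphic to one with labels in
$[-B(n),B(n)]^k\cap\ZZ^k$ for some $k\leq n$. This proves (ii).

A combinatorially maximal GKM graph is isomorphic to its maximal extension. Two spaces with
isomorphic GKM graphs have, after a suitable identification of the tori, the same weights at
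their fixed points. By localization they have the same equivariant Chern numbers, and these
determine the equivariant complex cobordism class \cite[Theorem H.4]{GGK}. So (iii) follows
from (ii), as in the proof of \cite[Theorem 5.5]{KSZ}. \qed

\section{Open questions}

Products of the toric del Pezzo surface of degree six have $\chi=6^{n/2}$, so any bound on
$\chi$ grows at least exponentially in $n$. The bound in Theorem \ref{main:chi} is the
exponential of a polynomial in $n$ when the complexity is fixed, but it is triply exponential
in general.

\medskip
\textbf{Questions}:
\begin{itemize}
\item[(1)] Is there a constant $C$ such that $\chi\leq C^n$ for all compact positive
Hamiltonian GKM$_3$ spaces of dimension $2n$?
\item[(2)] Do Theorems \ref{main:chi} and \ref{thm:poincare} hold for positive Hamiltonian
GKM spaces that are not GKM$_3$? Our proofs depend on the toric $2$-faces and do not cover
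this case.
\item[(3)] Do the spaces in Theorem \ref{main:finite} have finitely many diffeomorphism
types? This is a special case of Question (E) in \cite{KSZ}.
\end{itemize}

\end{document}
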